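\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Poincar\'e-Einstein metrics over Einstein products]{Poincar\'e-Einstein metrics over arbitrary products of Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover and Leitner constructed a Poincar\'e-Einstein metric whose conformal infinity is a product of two Einstein manifolds, provided that the scalar curvatures satisfy a linear relation. We remove the relation and allow any number of factors. Every product of Einstein metrics is the conformal infinity of a canonical multiply warped Einstein metric. This ends in a cone, a cusp or a totally geodesic hypersurface according to the sign of the largest Einstein constant. It is smooth and complete when the factors are closed and Riemannian and that constant belongs only to a round sphere. For factors of dimension at least two, we prove that uniqueness among multiply warped metrics with such ends holds for all dilations of the factors if and only if no two positive factors have total dimension at most $8$, or dimensions $2$ and $7$.
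\end{abstract}

\maketitle

\section{Introduction}

Einstein metrics of negative scalar curvature often induce a conformal structure at infinity. The passage between the two geometries underlies the Fefferman-Graham approach to conformal invariants \cite{FG} and the AdS/CFT correspondence \cite{Wit}. In both subjects one needs families of examples for which the conformal structure can be prescribed over a large range.

Let $M^n$ be the boundary of a manifold with defining function $r$. A metric $g^+$ on the interior is Poincar\'e-Einstein if $\Ric(g^+)=-ng^+$ and $r^2g^+$ extends to a non-degenerate metric of class at least $C^2$ up to $M$. The conformal class induced on $M$ is its conformal infinity. As in \cite{GL}, we allow any signature and do not assume compactness unless we say so.

The basic problem is to find $g^+$ when the conformal infinity is given. There are perturbation theorems \cite{GrL,Biq,Lee}, a boundary connected sum \cite{MP}, and results for homogeneous spheres \cite{Li}. Solutions on a thin collar are known in general \cite{Kic,GS}, but these say nothing about how the metric continues into the interior.

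Gover and Leitner \cite{GL} treated products of two Einstein manifolds $(M_i^{m_i},g_i)$, $i=0,1$, with $\Ric(g_i)=\lambda_ig_i$, under the condition
\begin{equation}\label{rel}
(m_1-1)\lambda_0+(m_0-1)\lambda_1=0 .
\end{equation}
In the generic case we may normalise to $\lambda_0=m_0-1$, and their \emph{sub-product} metric is
\begin{equation}\label{GLmetric}
dt^2+\sinh^2t\;g_0+\cosh^2t\;g_1 .
\end{equation}
At $t=0$ the first factor collapses as the link of a cone, and it closes up smoothly if it is a round sphere; see also \cite{GL2}. Ricci-flat factors give a cusp, and a single negative factor gives a totally geodesic slice.

Our main result is that this picture holds with no condition on the Einstein constants and for any number of factors. Given Einstein metrics $g_0,\dots,g_k$, Theorem \ref{main} produces a canonical Poincar\'e-Einstein metric
$$
g^+=dt^2+a_0(t)^2g_0+\dots+a_k(t)^2g_k
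$$
with conformal infinity $[g_0+\dots+g_k]$. Its inner end is determined by $\lambda=\max\lambda_i$. If $\lambda>0$, the factors with $\lambda_i=\lambda$ collapse as the link of a cone and the others do not collapse. If $\lambda=0$ the end is a cusp, and if $\lambda<0$ it is a totally geodesic hypersurface. In particular, for closed Riemannian Einstein manifolds $M_1,\dots,M_k$ with $\lambda_i<p-1$, the product of the unit sphere $S^p$ with the $M_i$ is the conformal infinity of a smooth conformally compact Einstein metric on $B^{p+1}\times M_1\times\dots\times M_k$.

We then ask whether there are other metrics of this form with ends of these types. Theorem \ref{unique} gives a sharp answer when all $m_i\geq2$. There are no others, however the factors are dilated, exactly when no two factors with positive Einstein constants have
\begin{equation}\label{exc}
m_i+m_j\leq 8\qquad\text{or}\qquad \{m_i,m_j\}=\{2,7\}.
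\end{equation}
We call such a pair of factors \emph{exceptional}.

The differential equations involved have been studied before. B\"ohm \cite{B2} constructed families of complete Einstein metrics of this form from positive factors, starting from data at the inner end. What is added here is the solution of the boundary value problem at infinity. Aharony, Urbach and Weiss \cite{AUW} studied that problem for products of two spheres, numerically and by an analysis near the conical solution. They found a change of behaviour at total dimension nine, with arbitrarily many solutions in lower dimensions. Theorem \ref{unique} proves this and shows that the pair $\{2,7\}$ is the one further exception to uniqueness. Products of a sphere with an anti-de Sitter space are studied, largely numerically, in \cite{GKN}.

Section \ref{sub} states the theorems and sets up the equations. In section \ref{cone} we rescale conformally so that the collapsing factor has constant size. In suitable variables the equations are then order preserving, whatever the signs of the other $\lambda_i$, and the sliding method of Berestycki and Nirenberg \cite{BN} applies. Section \ref{nonpos} treats $\lambda\leq0$ by a monotonicity formula for the difference of two solutions. Section \ref{dims} identifies the exceptional pairs. The Ricci-flat planar system used there, its spiralling below dimension nine, and the device of counting zeros come from B\"ohm's work \cite{B1,B2}. The borderline cases of our barrier are among the integrable cases of Dancer and Wang \cite{DW}. The last section gives examples.

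The functions $a_i$ are in general not given in closed form. Also, our uniqueness statements concern multiply warped metrics only. A general filling need not inherit the symmetries of its conformal infinity \cite{Del}.

\section{Regular sub-products}\label{sub}

Let $(M_i,g_i)$, $0\leq i\leq k$, be pseudo-Riemannian manifolds of dimensions $m_i\geq1$ with $\Ric(g_i)=\lambda_ig_i$, $\lambda_i\in\R$. Put $M=\prod M_i$, $g=\sum g_i$ and $\lambda=\max\lambda_i$, and assume $n=\sum m_i\geq3$.

A \emph{filling} of $[g]$ will mean a metric $g^+=dt^2+\sum a_i(t)^2g_i$ on $J\times M$, where $J$ is an open interval unbounded above and $a_i>0$, such that $\Ric(g^+)=-ng^+$ and the functions $e^{-t}a_i$ have a common positive limit as $t\to\infty$. Fillings that differ by a translation of $t$ are identified.

Suppose $J=(0,\infty)$. We call $a_i$ \emph{even} if it extends to a smooth even function with $a_i(0)>0$, and \emph{odd} if it extends to a smooth odd function with $a_i'(0)>0$. A filling is \emph{regular} if it is of one of three types:
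\begin{itemize}
\item \emph{conical}: $J=(0,\infty)$, each $a_i$ is even or odd, and at least one is odd;
\item \emph{cuspidal}: $J=\R$ and each $a_i$ is non-decreasing;
\item \emph{even}: $J=(0,\infty)$ and each $a_i$ is even.
\end{itemize}

\begin{theorem}\label{main}
Every product of Einstein metrics has a regular filling. More precisely:
\begin{enumerate}
\item[(a)] If $\lambda>0$, there is exactly one conical filling in which $a_i$ is odd precisely when $\lambda_i=\lambda$, and $(a_j/a_i)'>0$ whenever $a_j$ is odd and $a_i$ is even.
\item[(b)] If $\lambda=0$, there is exactly one cuspidal filling.
\item[(c)] If $\lambda<0$, there is exactly one even filling.
\end{enumerate}
In each case $g^+$ is Poincar\'e-Einstein with conformal infinity $(M,[g])$. With $r=e^{-t}$, the metric $r^2g^+$ is of class $C^{n-1}$ up to $r=0$, and it is smooth if $n$ is odd.
\end{theorem}

For even $n$, smoothness at $r=0$ is prevented in general by the Fefferman-Graham obstruction tensor \cite{FG}. Factors with equal $\lambda_i$ can be merged into one Einstein factor, so by uniqueness they have equal warping functions in the filling of the Theorem.

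\begin{theorem}\label{unique}
Suppose that all $m_i\geq2$. The following are equivalent:
\begin{enumerate}
\item[(i)] for all constants $c_i>0$, the class $[\sum c_ig_i]$ has exactly one regular filling;
\item[(ii)] no two factors with positive Einstein constants satisfy \eqref{exc}.
\end{enumerate}
If there are just two factors, both positive, and $m_0+m_1\leq8$, then there are infinitely many regular fillings when $\lambda_0=\lambda_1$, and their number tends to infinity as $\lambda_1/\lambda_0\to1$.
\end{theorem}

Theorem \ref{main} is proved in sections \ref{cone} and \ref{nonpos}, and Theorem \ref{unique} in section \ref{dims}. Put
$$
A_i=\frac{a_i'}{a_i},\qquad x_i=\frac{\lambda_i}{a_i^2},\qquad V=\prod a_i^{m_i},\qquad H=\frac{V'}{V}=\sum m_iA_i .
$$
By the usual warped product formulae, the Einstein equation is equivalent to
\begin{gather}
A_i'+HA_i=n+x_i,\qquad x_i'=-2A_ix_i, \label{E1}\\
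H^2-\sum m_iA_i^2=n(n-1)+\sum m_ix_i . \label{E2}
\end{gather}
The first equation may be written $(VA_i)'=V(n+x_i)$. Summing it over $i$ and using \eqref{E2} gives
\begin{equation}\label{E3}
H'=n^2+\sum m_ix_i-H^2=n-\sum m_iA_i^2\leq n-H^2/n .
\end{equation}
If $\mathcal C$ denotes the difference of the two sides of \eqref{E2}, then \eqref{E1} implies that $V^2\mathcal C$ is constant. When $x_i,x_j>0$, the function $\phi=\frac12\log(x_i/x_j)$ satisfies
\begin{equation}\label{phi}
\phi''+H\phi'+f\phi=0,
\end{equation}
where $f=(x_i-x_j)/\phi$ lies between $2x_i$ and $2x_j$.

The arguments below use only these equations. In auxiliary constructions we may therefore take the $\lambda_i$ to be any real numbers, even if $m_i=1$. A common dilation of all the $g_i$ can be absorbed into the $a_i$.

\begin{lemma}\label{forward}
Suppose that a solution of \eqref{E1}, \eqref{E2} has $A_i\geq0$ and $x_i\geq-n$ for all $i$ at time $t_1$. Then it exists for all $t\geq t_1$. For each $i$, either $(A_i,x_i)\equiv(0,-n)$, or else $A_i>0$ and $x_i>-n$ for $t>t_1$ and $\liminf_{t\to\infty} A_i>0$.

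If the second alternative holds for all $i$, then $A_i-1$ and $x_i$ are $O(e^{-2t})$, locally uniformly in the initial data. The limits of $e^{-t}a_i>0$ and $e^{2t}x_i$ exist and depend continuously on these data, and the first limit is positive. The functions $ra_i$ have the regularity at $r=0$ stated in Theorem \ref{main}.
\end{lemma}

\begin{proof}
The condition $(A_i,x_i)=(0,-n)$ is preserved by \eqref{E1}. Otherwise $VA_i$ increases and $x_i$ moves monotonically towards $0$. By \eqref{E3}, $H$ is bounded, so the solution is global. In the second alternative we eventually have $A_i'\geq c-CA_i$ with $c,C>0$. Hence $\liminf A_i>0$ and $x_i\to0$. If this holds for all $i$, then $H\to n$ by \eqref{E3}, and $A_i\to1$ by \eqref{E1}.

Near the limit point, \eqref{E2} defines an invariant analytic hypersurface. The linearisation of \eqref{E1} on it is diagonalisable, with eigenvalues $-2$ and $-n$. By the Poincar\'e-Dulac theorem \cite{Arn} there are analytic coordinates $(X,Y)$ in which
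$$
X'=-2X,\qquad Y'=-nY+P(X),
$$
where $P$ is a homogeneous polynomial of degree $n/2$, and $P=0$ if $n$ is odd. Thus $X=r^2X_0$ and $Y=r^n(Y_0-P(X_0)\log r)$. The remaining claims follow on integrating $(\log a_i)'=A_i$.
\end{proof}

The next lemma is a case of the singular initial value problem of \cite{EW}. We include the short proof because we need the dependence on parameters.

\begin{lemma}\label{tip}
Let $p=m_0$ and $\lambda_0=p-1$. For each $\xi\in\R^k$ there is a unique smooth solution near $t=0$ with
$$
a_0(0)=0,\quad a_0'(0)=1,\quad A_i(0)=0,\quad x_i(0)=\xi_i\qquad(i\geq1).
$$
The functions $a_0$ and $A_i$ are odd and the $x_i$ are even. The solution depends continuously on $\xi$, and also on the constant term $n$ in \eqref{E1} if that is treated as a parameter.
\end{lemma}

\begin{proof}
Put $\alpha=a_0'$ and $H_*=\sum_{i\geq1}m_iA_i$, and use $a=a_0$ as the independent variable. Then \eqref{E1} becomes
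\begin{gather*}
a\frac{d\alpha}{da}=\frac{(p-1)(1-\alpha^2)+na^2}{\alpha}-aH_*,\\
a\frac{dA_i}{da}=-pA_i+\frac a\alpha(n+x_i-H_*A_i),\qquad a\frac{dx_i}{da}=-\frac{2a}{\alpha}A_ix_i .
\end{gather*}
The right-hand side is analytic and vanishes at $(a,\alpha,A,x)=(0,1,0,\xi)$. Its derivative there with respect to $(\alpha,A,x)$ is diagonal, with entries $-2(p-1)$, $-p$ and $0$. None of these is a positive integer, so the Briot-Bouquet theorem gives an analytic solution, analytic in the parameters. The difference $D$ of two smooth solutions satisfies $d|D|^2/da\leq C|D|^2$ for $a>0$, and so vanishes. The parities follow from the symmetry $(a,A)\mapsto(-a,-A)$. Finally $\mathcal C$ is bounded while $V\to0$, so \eqref{E2} holds.
\end{proof}

\begin{lemma}\label{types}
Regular fillings have the following properties.
\begin{enumerate}
\item If $a_i$ is even, then $x_i(0)>-n$.
\item If the odd factors have total dimension $d\geq2$, then they have the same positive Einstein constant and the same warping function.
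\item A cuspidal filling has $\lambda=0$ and $1\leq H\leq n$.
\item If the filling is even and all $m_i\geq2$, then $\lambda<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $VA_i=\int_0^tV(n+x_i)$. If $x_i(0)=-n$, Gronwall's inequality gives $A_i\equiv0$. If $x_i(0)<-n$, then $A_i$ stays negative and $x_i$ decreases. Both contradict $a_i\to\infty$.

(2) For odd $a_i$ we have $A_i=1/t+O(t)$ and $H=d/t+O(t)$, so $t^2x_i\to d-1>0$. For two odd factors, write \eqref{phi} as a system for $(\phi,t\phi')$ in the variable $\log t$. As $t\to0$ it tends to a system with characteristic polynomial $\nu^2+(d-1)\nu+2(d-1)$, whose roots have negative real part. So every non-zero solution is unbounded as $t\to0$. Hence $\phi\equiv0$, and $a_i/a_j\equiv1$ by the condition at infinity.

(3) If $H>n$ somewhere, then $H$ blows up in the past by \eqref{E3}. So $0\leq A_i\leq H\leq n$. If $x_i(t_1)<-n$, then $A_i'\leq n+x_i(t_1)<0$ for all $t\leq t_1$, contradicting this bound. So $x_i\geq-n$ for all $i$, and the $x_i$ are bounded by \eqref{E2}.

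If $\lambda_i\geq0$, then $A_i'\geq n-nA_i$, and boundedness in the past gives $A_i\geq1$. Thus $a_i\to0$ as $t\to-\infty$, and so $\lambda_i=0$. It remains to exclude $\lambda<0$. In that case each $a_i$ decreases to a positive limit as $t\to-\infty$. As $A_i'$ is bounded, $A_i\to0$, and then $x_i\to-n$ by \eqref{E1}. This contradicts \eqref{E2}.

(4) At $t=0$, \eqref{E2} reads $\sum m_i(n+x_i)=n$, and the terms are positive by (1). So $x_i(0)<0$.
\end{proof}

\section{The conical case}\label{cone}

If $\lambda>0$, we merge the factors with $\lambda_i=\lambda$ into one factor $M_0$, of dimension $p\geq2$, and dilate $g$ so that $\lambda_0=p-1$. By Lemma \ref{types}(2), part (a) of Theorem \ref{main} is then contained in the following statement, which also allows $p=1$.

\begin{proposition}\label{conical}
Let $p=m_0\geq1$, $\lambda_0=p-1$, and $\lambda_i<p-1$ for $i\geq1$. There is exactly one conical filling with $a_0$ odd, $a_0'(0)=1$, and with $a_i$ even and $A_0>A_i$ for all $i\geq1$.
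\end{proposition}

For $k=0$ this is $a_0=\sinh t$, so assume $k\geq1$. In this section the index $i$ runs from $1$ to $k$. Let
$$
s=-\int_t^\infty\frac{dt}{a_0}\in(-\infty,0),\qquad v_i=\log\frac{a_0}{a_i},\qquad w=\log\frac{V}{a_0},\qquad \Gamma=\dot w=a_0(H-A_0),
$$
where a dot denotes $d/ds=a_0\,d/dt$. All the warping functions are determined by $(w,v)$, since
\begin{equation}\label{linear}
(n-1)\log a_0=w+\sum m_iv_i .
\end{equation}
From \eqref{E1} and \eqref{E3} we obtain
\begin{align}
\ddot v_i+\Gamma\dot v_i&=p-1-\lambda_ie^{2v_i},\label{veq}\\
\dot\Gamma+\Gamma^2&=F(w,v):=(p-1)^2+n(n-1)a_0^2+\sum m_i\lambda_ie^{2v_i}.\label{weq}
\end{align}
The reason for this choice of variables is that, by \eqref{linear},
\begin{equation}\label{mono}
\frac{\partial F}{\partial w}=2na_0^2,\qquad \frac{\partial F}{\partial v_i}=2m_ia_0^2(n+x_i).
\end{equation}
These derivatives are positive wherever all $x_i>-n$, even for negative $\lambda_i$. That region is convex in $(w,v)$, because each $\log a_i$ is linear in $(w,v)$.

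\begin{proof}[Proof of uniqueness in Proposition \ref{conical}]
Consider a filling as in the Proposition. By Lemmas \ref{forward} and \ref{types} it has $x_i>-n$ and $\Gamma>0$, and by assumption $\dot v_i>0$. As $s\to0$ we have $v_i\to0$ and $|s|a_0\to1$, and $\dot v_i$ is bounded. As $s\to-\infty$ we have $a_0=O(e^s)$, and there are constants $\gamma,\gamma_i$ with
$$
v_i=s+\gamma_i+O(e^{2s}),\qquad w=(p-1)s+\gamma+O(e^{2s}).
$$
These expansions may be differentiated.

Take two such fillings and mark one with a tilde, chosen so that $\gamma\leq\tilde\gamma$. For $\tau\geq0$ define, on $(-\infty,0)$,
$$
\psi_i(s)=\tilde v_i(s)-v_i(s-\tau),\qquad \omega(s)=\tilde w(s)-w(s-\tau).
$$
Call $\tau$ \emph{admissible} if all $\psi_i\geq0$. Large $\tau$ are admissible, since $v_i-s$ and $\tilde v_i-s$ are bounded.

\emph{Step 1: if $\tau$ is admissible, then $\omega\geq0$ and $\dot\omega\geq0$.} Subtracting the equations \eqref{weq} and using \eqref{mono} gives
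\begin{equation}\label{omega}
\ddot\omega+\big(\tilde\Gamma(s)+\Gamma(s-\tau)\big)\dot\omega=b\,\omega+\sum b_i\psi_i ,
\end{equation}
where $b$ and $b_i$ are positive, and are $O(e^{2s})$ at $-\infty$. Also $\dot\omega(-\infty)=0$ and $\omega(-\infty)=\tilde\gamma-\gamma+(p-1)\tau\geq0$. Integrating twice, we get
$$
\omega(s)=\omega(-\infty)+\int_{-\infty}^sK(s,\sigma)\Big(b\,\omega+\sum b_i\psi_i\Big)(\sigma)\,d\sigma,\qquad 0\leq K(s,\sigma)\leq s-\sigma .
$$
The Neumann series of this Volterra equation converges on each interval $(-\infty,s_1]$ with $s_1<0$, and its terms are non-negative. So $\omega\geq0$, and then $\dot\omega\geq0$ by \eqref{omega}.

\emph{Step 2: if $\tau>0$ is admissible, then $\inf\psi_i>0$.} The function $\psi_i$ extends continuously to $[-\infty,0]$, and $\psi_i(0)=-v_i(-\tau)>0$. By \eqref{veq} and Step 1,
$$
\ddot\psi_i+\tilde\Gamma\dot\psi_i\leq 2|\lambda_i|e^{2\tilde v_i}\psi_i-\dot\omega(s)\,\dot v_i(s-\tau)\leq Ce^{2s}\psi_i .
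$$
Suppose that $\psi_i(s_0)=0$ for some $s_0\in[-\infty,0)$. Then $\dot\psi_i(s_0)=0$ as well, and for $s>s_0$
$$
0\leq\psi_i(s)\leq C\int_{s_0}^s(s-\sigma)e^{2\sigma}\psi_i(\sigma)\,d\sigma .
$$
Gronwall's inequality gives $\psi_i=0$ on $(s_0,0)$, a contradiction.

\emph{Step 3.} Since $\dot v_i$ is bounded, Step 2 shows that the set of admissible $\tau>0$ is open. It is also closed in $(0,\infty)$ and non-empty. So every $\tau>0$ is admissible, and hence so is $\tau=0$. For $\tau=0$ the function $\omega$ is non-negative and non-decreasing, and it tends to $0$ as $s\to0$ by \eqref{linear}. Thus $\omega\equiv0$. Now \eqref{omega} gives $\psi_i\equiv0$ for all $i$, and the two fillings coincide.
\end{proof}

For existence we use the solutions of Lemma \ref{tip} with $\xi\in\cD:=(-n,\infty)^k$. For small $t>0$ they have all $A_i>0$ and $x_i>-n$, and also $A_0>0$. So Lemma \ref{forward} applies, and $a_0^2x_i$ extends to a continuous function of $(t,\xi)\in[0,\infty]\times\cD$. Let $\mu_i(\xi)$ be its value at $t=\infty$. If we define $a_i$ by $a_i'/a_i=A_i$ and $a_i/a_0\to1$, then $a_i^2x_i\equiv\mu_i(\xi)$. We thus obtain a conical filling for the Einstein constants $\lambda_i=\mu_i(\xi)$. Put
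$$
\cD_0=\{\xi\in\cD\ :\ a_0^2x_i<p-1\ \text{ for all $i$ and all } t\in(0,\infty]\,\}.
$$
This set is open and contains $(-n,0)^k$, with equality if $p=1$. For $\xi\in\cD_0$ we have $(V(A_0-A_i))'=V(x_0-x_i)>0$. Hence $A_0>A_i$, and $|a_0^2x_i|$ is non-decreasing in $t$.

\begin{proof}[Proof of existence in Proposition \ref{conical}]
We show that $\mu:\cD_0\to(-\infty,p-1)^k$ is onto. It is continuous, and injective by the uniqueness just proved. By invariance of domain its image is open. So it suffices to prove that $\mu$ is proper. Let $\xi^\ell\in\cD_0$ be a sequence such that $\mu(\xi^\ell)$ converges in $(-\infty,p-1)^k$.

We first bound $\xi^\ell_i$ from above, dropping the index $\ell$. We may assume $\xi_i>0$, so that $p\geq2$. The ratio $z=x_i/x_0$ satisfies $z\leq1-\epsilon$, with $\epsilon>0$ independent of $\ell$. While $a_0\leq1$ we have $x_0\geq1$, and so
$$
V(A_0-A_i)=\int_0^tVx_0(1-z)\geq\frac{\epsilon}{n+1}\int_0^tV(n+x_0)=\frac{\epsilon}{n+1}VA_0 .
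$$
With $\delta=2\epsilon/(n+1)$ this says that $za_0^{-\delta}$ is non-decreasing. So $z\leq a_0^\delta$ while $a_0\leq1$. On this range it follows that $n+x_i\leq(n+1)a_0^\delta(n+x_0)$. Multiplying by $V$ and integrating gives $A_i\leq(n+1)a_0^\delta A_0$. Since $(\log x_i)'=-2A_i$, and $x_i<p-1$ when $a_0=1$, we conclude that
$$
\log\xi_i\leq\log(p-1)+2(n+1)/\delta .
$$

So a subsequence of $\xi^\ell$ converges to some $\xi\in[-n,\infty)^k$. Suppose that $\xi_i=-n$ for some $i$. The solution for $\xi$ is global by Lemma \ref{forward}, and it has $x_i\equiv-n$ and $a_0\to\infty$. For large $\ell$ the function $a_0^2x_i$ is decreasing, and so $\limsup\mu_i(\xi^\ell)\leq-na_0(T)^2$ for every $T$. This is impossible. Hence $\xi\in\cD$ and $\mu(\xi)=\lim\mu(\xi^\ell)$. The functions $|a_0^2x_i|$ remain non-decreasing in the limit, and $\mu_i(\xi)<p-1$. Therefore $\xi\in\cD_0$.
\end{proof}

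\section{Cusps and totally geodesic ends}\label{nonpos}

We now assume $\lambda\leq0$ and prove parts (b) and (c) of Theorem \ref{main}. Indices again run from $0$ to $k$, and we write $u_i=\log a_i$.

\begin{lemma}\label{L1}
Suppose that $\lambda\leq0$. For two fillings which are both even or both cuspidal, the function $\sum m_i\max(u_i-\tilde u_i,0)$ is non-decreasing in $t$.
\end{lemma}

\begin{proof}
Put $\hat u_i=\max(u_i,\tilde u_i)$ and $\hat H=\max(H,\tilde H)$. Since $u_i',\tilde u_i'\geq0$, both $u_i$ and $\tilde u_i$ satisfy
$$
u''+\hat Hu'\geq n+\lambda_ie^{-2u}.
$$
By Kato's inequality so does $\hat u_i$, in the sense of distributions. Since $\lambda_ie^{-2u}$ is non-decreasing in $u$, \eqref{E3} gives
$$
\hat H'+\hat H^2\leq n^2+\sum m_i\lambda_ie^{-2\hat u_i}.
$$
So $E=\sum m_i\hat u_i'-\hat H$ satisfies $E'+\hat HE\geq0$. In the even case $E\to0$ as $t\to0$. In the cuspidal case $E$ is bounded and $\hat H\geq1$, by Lemma \ref{types}(3). In either case $E\geq0$. The derivative of the function in the Lemma is $\sum m_i\hat u_i'-\tilde H\geq E$.
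\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
For two even fillings, $u_i-\tilde u_i$ tends at infinity to a constant independent of $i$. After exchanging the fillings we may assume that this constant is non-positive. Lemma \ref{L1} then gives $u_i\leq\tilde u_i$ everywhere. At $t=0$ both fillings satisfy $\sum m_i\lambda_ie^{-2u_i}=-n(n-1)$, and all $\lambda_i<0$. So they have the same initial data, and they coincide.

For existence we may assume $k\geq1$, as the case of one factor is given by $\cosh t$. Solve \eqref{E1} with $A(0)=0$ and with $x(0)=\xi$ in the open simplex
$$
\Delta=\Big\{\xi\in\R^{k+1}\ :\ \xi_i>-n,\ \sum m_i(n+\xi_i)=n\Big\}.
$$
Then \eqref{E2} holds, and all $\xi_i<0$. Let $\mu(\xi)$ be the ray through $\lim e^{2t}x$. This defines a continuous map from $\Delta$ to the open simplex of rays in the negative orthant. If $(\lambda_i)$ lies on the ray $\mu(\xi)$, then $a_i=(\lambda_i/x_i)^{1/2}$ is an even filling. So $\mu$ is injective, and it again suffices to show that $\mu$ is proper.

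If $\xi_j<\xi_i$, the identity $(V(A_i-A_j))'=V(x_i-x_j)$ shows that $x_j/x_i$ is increasing. Now let $\xi^\ell\to\xi\in\partial\Delta$, and choose $i,j$ with $\xi_j=-n<\xi_i$. The limiting solution has $x_j\equiv-n$ and $x_i\to0$, by Lemma \ref{forward}. Hence $\lim_{t\to\infty}x_j/x_i$ tends to infinity with $\ell$, as required.
\end{proof}

The last paragraph also shows that, in an even filling, the $x_i(t)$ are ordered in the same way as the $\lambda_i$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Given two cuspidal fillings, translate one so that $u_i-\tilde u_i\to0$ at infinity. Lemma \ref{L1}, applied in both orders, gives $u=\tilde u$.

If all $\lambda_i=0$, then $a_i=e^t$ is a filling. Otherwise let $\lambda_j<0$ be the smallest constant. Replace each vanishing $\lambda_i$ by $-\epsilon$, with $\epsilon>0$ small, and take the even solution given by (c). It satisfies
$$
0\leq A_i\leq H\leq n,\qquad -n\leq x_j\leq x_i\leq0 .
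$$
Since $m_j\geq2$, its initial value of $x_j$ is at most $-n/2<-1$. So we can translate it to have $x_j(0)=-1$, and it then starts at some time $t_\epsilon<0$.

Along a sequence $\epsilon\to0$ we have $t_\epsilon\to t_0\in[-\infty,0]$, and the solutions converge to a solution with $A_i\geq0$ and $x_i(0)\geq x_j(0)=-1$. By Lemma \ref{forward}, $\lim e^{2t}x$ for this solution is a positive multiple of $(\lambda_i)$. So it defines a filling of $[g]$, and $x_i\equiv0$ whenever $\lambda_i=0$.

Suppose that $t_0$ is finite. Then $A(t_0)=0$ and $\sum m_i(n+x_i(t_0))=n$. The terms are non-negative, and a factor with $\lambda_i=0$ already contributes at least $n$. So $x_j(t_0)=-n$, whence $x_j\equiv-n$, which is false. Thus $t_0=-\infty$ and the filling is cuspidal.
\end{proof}

The regularity at infinity follows from Lemma \ref{forward} in all three cases. This completes the proof of Theorem \ref{main}.

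\section{The exceptional dimensions}\label{dims}

We return to the solutions of Lemma \ref{tip}, with $p\geq2$ and $\xi\in\cD$. The question is whether a positive factor can overtake the collapsing one, in the sense that $x_i$ reaches $x_0$. Fix $i\geq1$ with $\xi_i>0$, and put $z=x_i/x_0$ and $y=\dot v_i=a_0(A_0-A_i)$. By \eqref{veq},
\begin{equation}\label{planar}
\dot z=2yz,\qquad \dot y=(p-1)(1-z)-\Gamma y ,
\end{equation}
and $(z,y)\to(0,1)$ as $t\to0$. We need a lower bound for $\Gamma$ and one term of the expansion at $t=0$.

Let $0\leq q\leq m_i$ be an integer, put $d=p+q$, and define
$$
Q(\Gamma,y)=d\,\Gamma^2+2q\Gamma y-q(p-1)y^2,\qquad R(z)=(d-1)(p-1)(p+qz).
$$
We claim that
\begin{equation}\label{Q}
Q(\Gamma,y)>R(z).
\end{equation}
Put $h=(H-pA_0-qA_i)/(d-1)\geq0$, $B_0=A_0+h$ and $B_1=A_i+h$. Then $\Gamma=a_0((p-1)B_0+qB_1)$ and $y=a_0(B_0-B_1)$. Using these, \eqref{E2}, and the bounds $x_l>-n$, we find
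\begin{align*}
\frac{Q(\Gamma,y)}{(d-1)a_0^2}&=(pB_0+qB_1)^2-pB_0^2-qB_1^2\\
&\geq H^2-pA_0^2-qA_i^2\ \geq\ px_0+qx_i+n(d-1).
\end{align*}
This proves \eqref{Q}.

At $t=0$ we have $A_l'=(n+\xi_l)/(p+1)$ for $l\geq1$, and $\sum_{l\geq0} m_la_l''/a_l=n$ by \eqref{E3}. It follows that $1-z-y=\kappa t^2+O(t^4)$, where
\begin{equation}\label{kappa}
\begin{aligned}
\kappa&=\frac{n+\xi_i}{p+1}+\frac{\sum_{l\geq1}m_l(n+\xi_l)}{2p(p+1)}-\frac n{2p}-\frac{\xi_i}{p-1}\\
&\geq\frac{q(p-1)-4p}{2p(p^2-1)}\,\xi_i+\frac{d-1}{2p(p+1)}\,n .
\end{aligned}
\end{equation}

\begin{lemma}\label{nocross}
Suppose that $p\geq3$ and $p+m_i\geq9$, or that $p=2$ and $m_i\geq8$. Then $z<1$ for all $t\in(0,\infty]$.
\end{lemma}

\begin{proof}
If $p=2$, take $q=8$ and $\beta=1$. If $p\geq3$, take $q=\max(9-p,0)$ and $\beta=\sqrt{(p-1)/2}$. Put $\Psi=\beta(1-z)-y$. This is positive for small $t$. For $p\geq4$ the reason is that $\beta>1$. For $p=2,3$ it follows from \eqref{kappa}, since then $\beta=1$ and $q(p-1)=4p$.

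By \eqref{planar}, $y$ stays positive up to and including the first time that $z=1$. So at a first zero of $\Psi$ we would have $z<1$ and $y=\beta(1-z)>0$. At such a point
\begin{equation}\label{Psi}
\dot\Psi=y\,(\Gamma-\Gamma_*),\qquad \Gamma_*=\frac{p-1}{\beta}+2\beta z .
\end{equation}
A direct calculation gives
$$
R(z)-Q\big(\Gamma_*,\beta(1-z)\big)=
\begin{cases}
0, & p=2,\\
\beta^2(p-3)(1-z)\big(24-(p-3)(1-z)\big), & 3\leq p\leq9,\\
p\big((p-1)^2-2(p-1)(1+z)^2\big), & p>9.
\end{cases}
$$
Each expression is non-negative for $0\leq z\leq1$. For $y\geq0$ the function $Q$ is increasing in $\Gamma>0$, so \eqref{Q} gives $\Gamma>\Gamma_*$. Hence $\dot\Psi>0$, which is impossible at a first zero.

Thus $0<y<\beta(1-z)$ throughout, and $\frac{d}{ds}\log(1-z)\geq-2\beta$. As $s$ is bounded above, $z<1$ also at $t=\infty$.
\end{proof}

\begin{lemma}\label{cross}
Let $i=1$ and $q=m_1\geq2$, and fix $\xi_2,\dots,\xi_k>-n$. If $p+q\leq8$, the number of zeros of $1-z$ tends to infinity as $\xi_1\to\infty$. If $(p,q)=(2,7)$, there is at least one zero for large $\xi_1$.
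\end{lemma}

\begin{proof}
Multiply the metric by $\xi_1$. This replaces the constant term $n$ in \eqref{E1} by $n/\xi_1$ and the data $\xi$ by $\xi/\xi_1$, and it does not change $z$, $y$ or $\Gamma$. By Lemma \ref{tip}, as $\xi_1\to\infty$ the rescaled solutions converge to a solution with $A_l=x_l=0$ for $l\geq2$. This is the Ricci-flat solution with two factors. It satisfies \eqref{planar}, where now $\Gamma$ is the positive root of $Q(\Gamma,y)=R(z)$. Transversal crossings of $z=1$ persist under the approximation, so it suffices to find them for this planar system.

The function
$$
\mathcal E=z^{-q/d}\Big((p-1)(p+qz)+\frac{pq}{d}y^2\Big)
$$
is proper on $\{z>0\}$, and
$$
\dot{\mathcal E}=-\frac{2pq}{d^2}\,z^{-q/d}\,y^2\,(d\,\Gamma+qy).
$$
Here $d\,\Gamma+qy=\frac12\partial Q/\partial\Gamma>0$. By LaSalle's principle, $(z,y)\to(1,0)$ as $s\to\infty$. The linearisation at this point has characteristic polynomial
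$$
\nu^2+\sqrt{(d-1)(p-1)}\;\nu+2(p-1).
$$
If $d\leq8$ the roots are not real, and the orbit crosses $z=1$ transversally infinitely often.

Now let $(p,q)=(2,7)$, and suppose that $z<1$ for all $s$. For the Ricci-flat solution, \eqref{kappa} is an equality once the terms in $n$ are omitted. Since $q(p-1)<4p$, the function $\Psi=1-z-y$ is initially negative. At a zero of $\Psi$, \eqref{Psi} holds with $\Gamma_*=1+2z$, and
$$
Q(1+2z,1-z)-R(z)=z(8+z)>0 .
$$
So $\dot\Psi<0$ there, and $\Psi$ stays negative. The ratio $\rho=y/(1-z)$ is therefore greater than $1$. It satisfies
$$
\dot\rho=1-\Gamma\rho+2z\rho^2,\qquad (z,\Gamma)\to(1,\sqrt8).
$$
Since $(\sqrt2\rho-1)^2\geq(\sqrt2-1)^2\rho^2$ for $\rho\geq1$, we have $\dot\rho\geq c\rho^2$ for large $s$, with $c>0$. So $\rho$ blows up at a finite value of $s$, a contradiction. Hence the orbit meets $z=1$, and it does so transversally because $(1,0)$ is a rest point.
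\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Assume (ii), which is unaffected by dilations of the factors. By Lemma \ref{types}, the type of a regular filling is determined by the sign of $\lambda$. In view of Theorem \ref{main}, we need only show that every conical filling is the one in part (a).

By Lemma \ref{types}(2) we may merge the odd factors into one factor $M_0$ of dimension $p$, and normalise so that $\lambda_0=p-1$. Then $a_0'(0)=1$, and by Lemma \ref{types}(1) the filling is the solution of Lemma \ref{tip} for some $\xi\in\cD$. Lemma \ref{nocross} applies to every even factor with $\lambda_i>0$. This is immediate from (ii) if there was only one odd factor, and otherwise (ii) gives $p\geq9$. Hence $\xi\in\cD_0$. So $\lambda_i<\lambda_0$ and $A_0>A_i$ for all even factors, which proves (i).

Conversely, suppose that $M_0,M_1$ form an exceptional pair, with $p=m_0\leq m_1$ and $\lambda_0=p-1$. For $l\geq2$ fix $\xi_l>-n$ with the same sign as $\lambda_l$, and let $\xi_1$ vary in $(0,\infty)$. The function $\phi=\frac12\log(x_0/x_1)$ tends to $+\infty$ as $t\to0$, and it is continuous in $(t,\xi_1)$ up to $t=\infty$. It solves \eqref{phi}, so its zeros at finite $t$ are simple.

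Locally uniformly in $\xi_1$, we can choose $T$ so that $H\geq1$ on $[T,\infty)$ and $\int_T^\infty f<1$. Then $\phi$ has at most one zero in $[T,\infty]$. Indeed, suppose there are two, and let $L>0$ be the maximum of $|\phi|$ between them, attained at $t_1$. From $t_1$ up to the second zero we have
$$
|\phi'(t)|\leq L\int_{t_1}^te^{\sigma-t}f(\sigma)\,d\sigma ,
$$
and integrating gives $L\leq L\int_T^\infty f<L$.

Let $N(\xi_1)$ be the number of zeros of $\phi$ in $(0,\infty)$. It follows that $N$ is finite, and that it is constant near any $\xi_1$ for which $\phi(\infty)\neq0$. Near any other $\xi_1$ it takes only the values $N(\xi_1)$ and $N(\xi_1)+1$, and $\phi(\infty)\neq0$ where it takes the second. Also $N=0$ for small $\xi_1$. So whenever the set $\{N>j\}$ is non-empty, its infimum is a value of $\xi_1$ with $N=j$ and $\phi(\infty)=0$.

By Lemma \ref{cross} this applies with $j=0$. For the resulting $\xi$, dilate the factors so that $\lambda_l=\mu_l(\xi)$ for all $l\geq1$, which is possible since the signs agree. Then $\lambda_0=\lambda_1$, and we have a regular filling with $a_0$ odd and $a_1$ even. The filling of Theorem \ref{main} has $a_0=a_1$, so (i) fails.

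Finally, if $k=1$ and $m_0+m_1\leq8$, we obtain in this way a different filling with $\lambda_0=\lambda_1$ for every $j\geq0$. Arbitrarily near the $j$th value of $\xi_1$ there are values at which $\phi(\infty)$ has sign $(-1)^{j+1}$. So the continuous function $\mu_1(\xi_1)-(p-1)$ changes sign infinitely often. The last assertion follows from the intermediate value theorem.
\end{proof}

\section{Examples and products of spheres}

When $m_0,m_1\geq2$ and \eqref{rel} holds, the filling of Theorem \ref{main} is the Gover-Leitner metric. Indeed \eqref{GLmetric} has the properties in part (a), and for Ricci-flat factors their metric is the cusp $dt^2+e^{2t}g$. Their metrics in which a one-dimensional factor collapses against a negative factor are covered by Proposition \ref{conical} with $p=1$. A circle can be collapsed in this way with any cone angle, by dilating it before applying the Proposition. This is why Theorem \ref{unique} assumes $m_i\geq2$.

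If $M_0$ is the unit sphere, the parity conditions and $a_0'(0)=1$ say that a conical filling extends smoothly over $t=0$. So Proposition \ref{conical} gives the following.

\begin{corollary}
Let $p\geq1$, and let $(M_i,g_i)$, $1\leq i\leq k$, be closed Riemannian Einstein manifolds with $\lambda_i<p-1$, where $p+\sum m_i\geq3$. Then $[g_{S^p}+g_1+\dots+g_k]$ is the conformal infinity of a complete, conformally compact Einstein metric on $B^{p+1}\times M_1\times\dots\times M_k$.
\end{corollary}

For example, a round sphere of dimension at least two and of any radius may be combined with any collection of closed hyperbolic, Ricci-flat or negative K\"ahler-Einstein manifolds, each at an arbitrary scale.

For products of spheres the warped product form is forced by symmetry, and we obtain a classification.

\begin{corollary}
Let $(M,g)$ be a product of round spheres of dimensions $m_i\geq2$ and arbitrary radii, with no exceptional pair, and let $G=\prod SO(m_i+1)$. Then $[g]$ is the conformal infinity of a connected, $G$-invariant, conformally compact Einstein manifold if and only if the largest Einstein constant belongs to exactly one factor. In that case the manifold is unique.
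\end{corollary}

\begin{proof}
Such a manifold has cohomogeneity one, and its orbit space is a half-line. The isotropy representation of $K=\prod SO(m_i)$ is a sum of inequivalent irreducible summands, so on the principal orbits the metric is a filling in our sense. The remaining orbit is $G/L$, where $L/K$ is a sphere. The Lie algebra of $L$ is spanned by that of $K$ and some of the summands. So either $L/K=S^0$ and the filling is even, or the filling is conical with exactly one odd factor. Now apply Theorems \ref{unique} and \ref{main}(a). The converse is the previous Corollary.
\end{proof}

Thus the Einstein products $S^4\times S^5$, $S^3\times S^6$ and $S^2\times S^8$ bound no smooth invariant Poincar\'e-Einstein manifold, while every other ratio of radii on these products bounds exactly one. By the proof of Theorem \ref{unique}, the Einstein product $S^2\times S^7$ does bound such a metric, on $B^3\times S^7$.

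\end{document}
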